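\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Convergence of spectral truncations for compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bD}{\mathbf D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
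\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We study the state spaces of the spectral truncations of a Dirac operator at level $\Lambda$, equipped with the Connes distance of the truncated operator. For every compact symmetric spin space, and in particular for every compact connected Lie group with a bi-invariant Riemannian metric, we prove that they Gromov--Hausdorff converge to the space of probability measures, at the exact rate $1/\Lambda$. The same holds for Kostant's Dirac operator on normal homogeneous spaces. We then show that convergence fails for general manifolds: on any closed spin manifold of dimension at least two, a generic metric in any conformal class has truncated state spaces of infinite diameter.
\end{abstract}

\maketitle

\section{Introduction}

We ask whether the metric of a closed Riemannian spin manifold $M$ can be recovered from a finite part of the spectral decomposition of its Dirac operator $D$. Following \cite{DLM14,CS21}, one compresses the functions on $M$ by the spectral projection $Q_\Lambda=1_{[-\Lambda,\Lambda]}(D)$. The commutator with $Q_\Lambda DQ_\Lambda$ defines a distance on the states of $Q_\Lambda C^\infty(M)Q_\Lambda$. The question is whether these state spaces converge, in the Gromov--Hausdorff sense, to the space of probability measures on $M$.

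The answer is known to be positive for the circle \cite{Sui21}, for flat tori \cite{LS24} and for noncommutative tori \cite{BGS26}. To our knowledge it was not known for any curved manifold. Gaudillot-Estrada and van Suijlekom \cite{GS25} proved convergence of the Peter--Weyl truncations of compact metric groups, and Leimbach \cite{Lei24} extended this to coamenable compact quantum groups. Both papers use Lip-norms induced by the (quantum) group action, and \cite{GS25} leaves the Dirac truncations of a compact Lie group, with the commutator Lip-norm, as an open problem. Truncations defined by length functions are treated in \cite{Toy23,PW26}, and the operator system structure of the Dirac truncations of $SU(2)$ in \cite{Ver26}.

We solve the problem left open in \cite{GS25}, with the optimal rate and for a larger class of spaces. For every compact connected symmetric spin space we prove that
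\[
\frac c\Lambda\le d_{GH}\bigl(S(Q_\Lambda C^\infty(M)Q_\Lambda),S(C^\infty(M))\bigr)\le\frac C\Lambda
\]
for large $\Lambda$ (Corollary \ref{cor:main}). This is a case of a result on Peter--Weyl truncations of normal homogeneous spaces (Theorem \ref{thm:main}). As in \cite{Rie04b,GS25}, the map from the truncation back to the functions is obtained by translating a concentrated state. The difficulty is to control a truncated operator by its commutator with $D$. On tori this is done in \cite{LS24} by anticommuting with gamma matrices. On a curved space Clifford multiplication does not preserve the range of $Q_\Lambda$, and that argument only reaches functions of frequency at most $\theta\Lambda$ with $\theta<2$. Our main new ingredient deals with frequencies close to $2\Lambda$, by means of highest weight functions.

The statement one would like to have is convergence for every closed spin manifold. We show that it is false. For a generic metric in any conformal class in dimension at least two, the truncated Connes distance takes the value $+\infty$ for all large $\Lambda$ (Theorem \ref{thm:generic}). The analogous fact for the scalar operator $\sqrt\Delta$ is due to F\"urst, Hekkelman and Leimbach \cite{FHL26}, who defer the Dirac case to later work. Our proof has the same scheme as theirs, but needs no simplicity of the spectrum. Finally, convergence already fails on Berger spheres arbitrarily close to the round one (Proposition \ref{prop:berger}), so symmetry cannot be weakened to homogeneity. We do not classify the metrics for which convergence holds, and our constants are not explicit.

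\section{Preliminaries}

\subsection{Quantum metric spaces}
We use the terminology of \cite{Rie04a,GS25}. Let $A$ be an order-unit space with state space $S(A)$. A seminorm $L$ on $A$ defines
\[
d_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\},\qquad(\mu,\nu\in S(A)).
\]
It is a \emph{Lip-norm} if its kernel is $\R1$ and $d_L$ metrizes the weak$^*$ topology. The second condition is automatic when $\dim A<\infty$. We then call $(A,L)$ a \emph{quantum metric space} and write $S(A,L)=(S(A),d_L)$. A \emph{morphism} is a unital positive map that does not increase the Lip-norm.

\begin{theorem}[\cite{Sui21}, in the form given in {\cite[Section 2]{GS25}}]\label{thm:criterion}
Let $\tau:(A,L_A)\to(B,L_B)$ and $\upsilon:(B,L_B)\to(A,L_A)$ be morphisms such that $\|\upsilon\tau(a)-a\|\le\epsilon L_A(a)$ and $\|\tau\upsilon(b)-b\|\le\epsilon L_B(b)$ for all $a,b$. Then $d_{GH}(S(A,L_A),S(B,L_B))\le\epsilon$.
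\end{theorem}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge1$. We put $\A=C^\infty(M,\R)$ and $L(f)=\|df\|_\infty$. Then $S(\A,L)$ is the space of Borel probability measures on $M$ with the Kantorovich--Rubinstein metric.

\subsection{Truncations of Dirac-type operators}
Let $\Sigma$ be a non-zero Hermitian vector bundle on $M$ and $H=L^2(M,\Sigma)$. Inner products are antilinear in the first variable. A \emph{Dirac-type operator} is a formally self-adjoint first-order differential operator $D$ on $\Sigma$ whose symbol $\gamma(df)=i[D,f]$ satisfies
\[
\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=2\langle v,w\rangle
\]
for real covectors $v,w$. We identify vectors with covectors and extend $\gamma$ complex-linearly.

\begin{definition}
Let $P$ be a finite-rank orthogonal projection commuting with $D$. The associated \emph{truncation} is $\A_P=P\A P$ with the seminorm $L_P(T)=\|[PDP,T]\|$. It is a \emph{spectral truncation} if $P=Q_\Lambda=1_{[-\Lambda,\Lambda]}(D)$.
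\end{definition}

Note that
\begin{equation}\label{eq:LP}
L_P(PfP)=\|P\gamma(df)P\|\le L(f),\qquad(f\in\A).
\end{equation}
The seminorm $L_P$ need not be a Lip-norm, since $\A_P$ may contain non-scalar operators commuting with $D$. In that case the state space has infinite diameter.

\section{Truncations of a normal homogeneous space}\label{sec:hom}

Let $G$ be a compact connected Lie group with an $\Ad$-invariant inner product on $\fg$, and let $K$ be a closed subgroup. In this section and the next, $M=G/K$ carries the quotient metric, $o=eK$, the bundle $\Sigma$ is $G$-equivariant, and $D$ is a $G$-invariant Dirac-type operator. The letter $C$ denotes constants independent of $\Lambda$ and of the functions and sections being estimated.

We write $U$ for the action of $G$ on functions and sections. For $X\in\fg$ define the operator $J_X$ by $U_{\exp X}=e^{iJ_X}$, and the vector field $\tilde X$ by $\tilde Xf=iJ_Xf$. Then $|\tilde X|\le|X|$, with equality at $gK$ if and only if $X\perp\Ad_g\fk$. Every tangent vector $v$ is the value of some $\tilde X$ with $|X|=|v|$. Put $\gamma_X=\gamma(\tilde X)$. Fix an orthonormal basis $(X_a)$ of $\fg$, abbreviate $J_a=J_{X_a}$ and $\gamma_a=\gamma_{X_a}$, and let $\Omega=\sum_aJ_a^2$ be the Casimir operator. Comparing principal symbols shows that
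\begin{equation}\label{eq:symbols}
D-\sum_a\gamma_aJ_a\ \text{ has order }0,\qquad D^2-\Omega\ \text{ has order at most }1.
\end{equation}
We consider the Peter--Weyl projections
\[
P_\Lambda=1_{[0,\Lambda^2]}(\Omega).
\]
They have finite rank and commute with $D$ and $U$. We write $(\A_\Lambda,L_\Lambda)$ for the associated truncation, and $\tau_\Lambda(f)=P_\Lambda fP_\Lambda$. If $D^2-\Omega$ is a constant, then the $P_\Lambda$ are the spectral projections of $D$, up to reparametrization.

\subsection{Frequencies}
Choose a maximal torus and positive roots, with half-sum $\rho$. We regard weights as elements of $\ft$, so that $J_X=\langle\beta,X\rangle$ on vectors of weight $\beta$ for $X\in\ft$. On the irreducible representation $V_\lambda$ with highest weight $\lambda$, the Casimir acts by $c(\lambda)=|\lambda+\rho|^2-|\rho|^2\ge|\lambda|^2$. Let $\Pi_\lambda$ be the isotypic projection, with $\Pi_\lambda=0$ if $\lambda$ is not dominant. We use the following standard fact.

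\medskip
\noindent$(*)$ \emph{The constituents of $V_\omega\otimes V_\lambda$ are of the form $V_{\lambda+\beta}$, with $\beta$ a weight of $V_\omega$, and they satisfy $c(\lambda+\beta)\le c(\lambda+\omega)$.}
\medskip

A section is \emph{$G$-finite} if its translates span a finite-dimensional space. By $(*)$, for every $G$-finite section $u$ of $\End\Sigma$ there is a constant $b$ with $uP_\Lambda H\subseteq P_{\Lambda+b}H$ for all $\Lambda$.

The \emph{frequencies} of a function $f$ are the numbers $|\sigma+\rho|$ with $\Pi_\sigma f\ne0$. The compression $\tau_\Lambda(f)$ depends only on the components $\Pi_\sigma f$ with $|\sigma|\le2\Lambda$. Since $\Omega$ is the Laplacian on functions, Weyl's law gives
\begin{equation}\label{eq:dim}
\dim\A_\Lambda\le C\Lambda^d,\qquad(\Lambda\ge1).
\end{equation}

To cut off frequencies we use the wrapping construction of \cite{DW93}. Kirillov's character formula \cite{Kir68} states that
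\[
j(X)\,\frac{\tr_{V_\sigma}(\exp X)}{\dim V_\sigma}=\int_Ge^{i\langle\Ad_g(\sigma+\rho),X\rangle}\,dg,
\]
where $j$ is the $\Ad$-invariant function given on $\ft$ by $\prod_{\alpha>0}\frac{\sin(\langle\alpha,X\rangle/2)}{\langle\alpha,X\rangle/2}$. In particular $|j|\le1=j(0)$. Let $m\in C_c^\infty(\fg)$ be real and radial, write $m(\xi)=\int_\fg k(X)e^{i\langle\xi,X\rangle}dX$, and set
\[
\Phi^m_\Lambda f=\int_\fg k(X)\,j(X/\Lambda)\,U_{\exp(X/\Lambda)}f\,dX,\qquad(f\in\A).
\]
By Schur's lemma and Kirillov's formula, $\Phi_\Lambda^m$ multiplies $\Pi_\sigma f$ by $m((\sigma+\rho)/\Lambda)$. For $T=\tau_\Lambda(f)$ we have
\begin{equation}\label{eq:Phi}
\tau_\Lambda(\Phi^m_\Lambda f)=\int_\fg k(X)\,j(X/\Lambda)\,e^{iJ_X/\Lambda}\,T\,e^{-iJ_X/\Lambda}\,dX.
\end{equation}
As $D$ is invariant, it follows that $L_\Lambda(\tau_\Lambda(\Phi_\Lambda^mf))\le\|k\|_1L_\Lambda(T)$.

\subsection{Frequencies away from $2\Lambda$}
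The anticommutator argument of \cite{LS24} survives if we lower the cut-off slightly.

\begin{lemma}\label{lem:interior}
There is a constant $b_0$ such that, for $\Lambda\ge b_0$, $f\in\A$ and $X\in\fg$,
\[
\|P_{\Lambda-b_0}(\tilde Xf)P_{\Lambda-b_0}\|\le|X|\,L_\Lambda(\tau_\Lambda f).
\]
\end{lemma}

\begin{proof}
The $\gamma_X$ form a finite-dimensional $G$-invariant space. Hence we can choose $b_0$ with $\gamma_XP_{\Lambda-b_0}H\subseteq P_\Lambda H$ for all $X$. For $\psi\in P_{\Lambda-b_0}H$ the Clifford relation gives $\langle\psi,(\tilde Xf)\psi\rangle=\operatorname{Re}\langle\gamma_X\psi,\gamma(df)\psi\rangle$. Now use \eqref{eq:LP} and $\|\gamma_X\|\le|X|$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $0<\theta<2$. For $\Lambda$ large and all $f\in\A$ with frequencies at most $\theta\Lambda$, we have $L(f)\le CL_\Lambda(\tau_\Lambda f)$.
\end{proposition}

\begin{proof}
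It suffices to prove, for every $\theta<2$, that
\begin{equation}\label{eq:sup}
\|u\|_\infty\le C\|P_\Lambda uP_\Lambda\|
\end{equation}
for large $\Lambda$ and all $u\in\A$ with frequencies at most $\theta\Lambda$. Indeed, we can then apply \eqref{eq:sup} to $u=\tilde Xf$, at level $\Lambda-b_0$ and with a slightly larger $\theta$, and conclude by Lemma \ref{lem:interior}.

Suppose that \eqref{eq:sup} fails. After translating, we find $\Lambda_n\to\infty$ and functions $u_n$ with frequencies at most $\theta\Lambda_n$ such that
\[
\|u_n\|_\infty=|u_n(o)|=1,\qquad\|P_{\Lambda_n}u_nP_{\Lambda_n}\|\to0.
\]
Along an orbit of $\exp(tX)$, the function $u_n$ is a finite sum of exponentials $e^{ist}$ with $|s|\le\theta\Lambda_n|X|$. Bernstein's inequality gives $\|\tilde Xu_n\|_\infty\le\theta\Lambda_n|X|\,\|u_n\|_\infty$, and this can be iterated.

Let $\fp=\fk^\perp$ and use the rescaled charts $y\mapsto\exp(y/\Lambda_n)o$, $y\in\fp$. In these charts $\Lambda_n^{-1}\tilde Y\to-\partial_Y$ in $C^\infty_{\rm loc}$ for $Y\in\fp$. So a subsequence of $(u_n)$ converges in $C^\infty_{\rm loc}$ to a function $F$ on $\fp$ with $|F(0)|=1$ and $\|\partial_Y^lF\|_\infty\le(\theta|Y|)^l$ for all $l\ge0$ and $Y\in\fp$. These bounds imply that the distribution $\hat F$ is supported in the ball $|\xi|\le\theta$.

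Fix a section $\eta$ of $\Sigma$, supported in a small neighbourhood of $o$, with $|\eta(o)|=1$. Let $\phi$ be a Schwartz function on $\fp$ with $\hat\phi$ supported in $|\xi|\le r$ for some $r<1$. Put $\phi_n=\Lambda_n^{d/2}\phi(y)\eta$ in the rescaled chart. Since $\Omega$ has principal symbol $|\xi|^2$, for every $l$ we have
\[
\|(1-P_{\Lambda_n})\phi_n\|\le\|\Lambda_n^{-2l}\Omega^l\phi_n\|\longrightarrow\|\Delta^l\phi\|_2\le r^{2l}\|\phi\|_2.
\]
Hence $\|(1-P_{\Lambda_n})\phi_n\|\to0$. For two such functions $\phi,\phi'$ we get
\[
\int_\fp F\bar\phi\phi'=\lim_n\langle\phi_n,u_n\phi_n'\rangle=\lim_n\langle\phi_n,P_{\Lambda_n}u_nP_{\Lambda_n}\phi'_n\rangle=0.
\]
Choose $\epsilon>0$ with $\theta+4\epsilon<2$, and a Schwartz function $h$ with $h(0)\neq0$ and $\hat h$ supported in $|\xi|\le\epsilon$. Taking $\phi=e^{i\langle\xi,y\rangle/2}h$ and $\phi'=e^{-i\langle\xi,y\rangle/2}h$, we see that the Fourier transform of $F|h|^2$ vanishes for $|\xi|<2-2\epsilon$. It is also supported in $|\xi|\le\theta+2\epsilon$. Thus $F|h|^2=0$, contradicting $F(0)\neq0$.
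\end{proof}

\subsection{Highest weight functions}
For a unit vector $\zeta\in\fg$, put
\[
Z_\zeta=\{x\in M:|\tilde\zeta(x)|=1\}=\{gK:\zeta\perp\Ad_g\fk\}.
\]
The next lemma is a variant of the description of moment polytopes by highest weight vectors \cite{Bri87}. We include a proof by the method of Kempf and Ness \cite{KN79}.

\begin{lemma}\label{lem:hw}
Let $\zeta\in\ft$ be a dominant unit vector with $Z_\zeta\ne\emptyset$. There is a dominant weight $\omega$ such that:
\begin{enumerate}
\item $\langle\omega,\zeta\rangle>0$, and $\langle\omega,\zeta\rangle>\langle\beta,\zeta\rangle$ for every weight $\beta\ne\omega$ of $V_\omega$;
\item there are finitely many highest weight vectors $s_1,\dots,s_N\in C^\infty(M,\C)$ of weight $\omega$ with no common zero in $Z_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed face of the Weyl chamber whose relative interior contains $\zeta$ is a rational polyhedral cone. So $\zeta=\sum_{i=1}^rt_i\omega_i$, where $t_i>0$ and the $\omega_i$ are dominant weights orthogonal to every root orthogonal to $\zeta$. Let $v_i\in V_{\omega_i}$ be unit highest weight vectors and $W=\bigoplus_iV_{\omega_i}$. The algebra $\C[W]^K$ has finitely many multihomogeneous generators $F_l$, of non-zero multidegrees $\delta_l\in\mathbb N^r$ and total degrees $|\delta_l|$. The function
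\[
q_l(gK)=F_l(g^{-1}v_1,\dots,g^{-1}v_r)
\]
is either zero or a highest weight vector of weight $\sum_i\delta_{l,i}\omega_i$.

We first note that
\begin{equation}\label{eq:KN}
\inf_{h\in K_\C}\|hw\|\le C\max_l|F_l(w)|^{1/|\delta_l|},\qquad(w\in W).
\end{equation}
Both sides are unchanged if $w$ is replaced by a vector of minimal norm in $\overline{K_\C w}$. Such minimal vectors form a closed cone. If all $F_l$ vanish at a vector, then its orbit closure contains $0$, because invariants separate disjoint closed invariant sets. So the $F_l$ have no common zero on the unit sphere of this cone, and \eqref{eq:KN} follows by compactness and homogeneity.

Let $x=gK\in Z_\zeta$. We claim that $t=(t_i)$ lies in the convex cone $\Gamma_x$ spanned by the $\delta_l$ with $q_l(x)\ne0$. Put $w_i=g^{-1}v_i$. For $Y\in\fk$, Jensen's inequality gives
\[
\sum_it_i\log\|e^{J_Y}w_i\|\ge\sum_it_i\langle w_i,J_Yw_i\rangle=\langle\zeta,\Ad_gY\rangle=0.
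\]
As $K_\C=K\exp(i\fk)$, we have $\sum_it_i\log\|hw_i\|\ge0$ for all $h\in K_\C$. If $t\notin\Gamma_x$, there is $a\in\R^r$ with $a\cdot t>0$ and $a\cdot\delta_l\le0$ whenever $q_l(x)\neq0$. Consider $w=(e^{Ra_i}w_i)_i$ as $R\to+\infty$. The right side of \eqref{eq:KN} stays bounded. The left side tends to infinity, since $\sum_it_i\log\|he^{Ra_i}w_i\|\ge R\,a\cdot t$ for all $h$. This proves the claim.

Only finitely many cones $\Gamma_x$ occur, so $\bigcap_{x\in Z_\zeta}\Gamma_x$ is a rational polyhedral cone containing $t$. Since $\sum_it_i\langle\omega_i,\zeta\rangle=1$, it contains a rational point $n$ with $\sum_in_i\langle\omega_i,\zeta\rangle>0$. After multiplying $n$ by a positive integer, we may assume that for every $x\in Z_\zeta$ it is a non-negative integer combination of the $\delta_l$ with $q_l(x)\ne0$. Put $\omega=\sum_in_i\omega_i$. The corresponding monomials in the $q_l$ give (2).

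Finally, any weight $\beta\neq\omega$ of $V_\omega$ satisfies $\beta\le\omega-\alpha$ for some simple root $\alpha$ with $\langle\omega,\alpha\rangle>0$. Such a root has $\langle\zeta,\alpha\rangle>0$, which gives (1).
\end{proof}

Let $\mathcal E_\omega$ be the $V_\omega$-isotypic component of $C^\infty(M,\End\Sigma)$. It contains the $s_j$, and also the $\gamma(ds_j)=i[D,s_j]$, because $D$ is invariant. Multiplication by an element of $\mathcal E_\omega$ need not preserve $P_\Lambda H$. The next lemma shows that, on sections with momentum close to $\Lambda\zeta$, multiplication by $\bar s_j$ makes exactly enough room for it.

\begin{lemma}\label{lem:lower}
Let $\zeta$ and $\omega$ be as in Lemma \ref{lem:hw}, and let $s\in C^\infty(M,\C)$ be a highest weight vector of weight $\omega$. For $\Lambda\geq1$ and $\psi\in P_\Lambda H$ put
\[
B\psi=\sum_\lambda\Pi_{\lambda-\omega}\,\bar s\,\Pi_\lambda\psi,\qquad e(\psi)^2=\sum_a\bigl\|(\Lambda^{-1}J_a-\langle\zeta,X_a\rangle)\psi\bigr\|^2+\Lambda^{-2}\|\psi\|^2.
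\]
Then $uB\psi\in P_\Lambda H$ for all $u\in\mathcal E_\omega$, and $\|\bar s\psi-B\psi\|\le C\,e(\psi)$.
\end{lemma}

\begin{proof}
By $(*)$, the constituents of $V_\omega\otimes V_{\lambda-\omega}$ have Casimir eigenvalue at most $c(\lambda)$. This is the first assertion.

For the second, suppose first that $\psi=\Pi_\lambda\psi$. Since $\zeta$ is dominant, $J_\zeta\le\langle\lambda,\zeta\rangle$ on $V_\lambda$. Expanding the squares in $e(\psi)^2$ and using $c(\lambda)\ge|\lambda|^2$ gives
\begin{equation}\label{eq:close}
|\lambda/\Lambda-\zeta|\,\|\psi\|\le e(\psi).
\end{equation}
We have $[\Omega,\bar s]=2\sum_a[J_a,\bar s]J_a+\sum_a[J_a,[J_a,\bar s]]$ and $[J_\zeta,\bar s]=-\langle\omega,\zeta\rangle\bar s$. Therefore
\[
\Bigl\|\frac{\Omega-c(\lambda)}{2\Lambda}\,\bar s\psi+\langle\omega,\zeta\rangle\,\bar s\psi\Bigr\|\le C\,e(\psi).
\]
By $(*)$ applied to $V_\omega^*$, we have $\bar s\psi=\sum_\beta\Pi_{\lambda-\beta}\bar s\psi$, where $\beta$ runs over the distinct weights of $V_\omega$. Project the last estimate onto one summand, and use $c(\lambda-\beta)-c(\lambda)=-2\langle\lambda,\beta\rangle+O(1)$ together with \eqref{eq:close}. The result is
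\[
\langle\omega-\beta,\zeta\rangle\,\|\Pi_{\lambda-\beta}\,\bar s\psi\|\le C\,e(\psi),
\]
and the coefficient on the left is positive for $\beta\ne\omega$.

For general $\psi$ we have $\bar s\psi-B\psi=\sum_{\beta\neq\omega}\sum_\lambda\Pi_{\lambda-\beta}\bar s\Pi_\lambda\psi$. Each inner sum is orthogonal, and $\sum_\lambda e(\Pi_\lambda\psi)^2=e(\psi)^2$. The estimate follows.
\end{proof}

With the opposite choice of positive roots, the lemma also applies to $(-\zeta,-\omega,\bar s)$. The space $\mathcal E_\omega$ is then replaced by $\{u^*:u\in\mathcal E_\omega\}$.

\subsection{Frequencies close to $2\Lambda$}
If $f$ has frequencies close to $2\Lambda$, then $\tau_\Lambda(f)$ reverses momenta. We will deduce that it cannot almost commute with $D$.

\begin{proposition}\label{prop:edge}
There is $\theta\in(0,2)$ such that, for $\Lambda$ large and all $f\in\A$ with frequencies at least $\theta\Lambda$,
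\[
\|\tau_\Lambda f\|\le\frac C\Lambda\,L_\Lambda(\tau_\Lambda f).
\]
\end{proposition}

\begin{proof}
Otherwise there are $\Lambda_n\to\infty$ and $f_n\in\A$, with frequencies at least $(2-1/n)\Lambda_n$, such that $T_n=\tau_{\Lambda_n}(f_n)$ satisfies $\|T_n\|=1$ and $\|[D,T_n]\|/\Lambda_n\to0$.

\emph{Step 1: passing to the limit.} Fix a free ultrafilter on $\mathbb N$. In the Hilbert space ultrapower of $H$, let $\cH$ be the closure of the classes of bounded sequences $(\psi_n)$ with $\psi_n\in P_{\Lambda_n+b}H$, for some $b$ independent of $n$. The sequences $P_{\Lambda_n}$, $T_n$, $J_X/\Lambda_n$ and $D/\Lambda_n$ define bounded self-adjoint operators $\bP$, $\bT$, $\bJ_X$ and $\bD$ on $\cH$. The $*$-algebra of $G$-finite sections of $\End\Sigma$ also acts on $\cH$.

The $\bJ_X$ commute with each other, with $\bP$ and $\bD$, and with the $G$-finite sections. The operator $\bD$ commutes with $\bP$ and $\bT$. Moreover $\bT=\bP\bT\bP$ has norm one, and \eqref{eq:symbols} gives
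\begin{equation}\label{eq:limit}
\bD=\sum_a\gamma_a\bJ_a,\qquad\bD^2=\sum_a\bJ_a^2\le1.
\end{equation}
Let $E$ be the joint spectral measure of the $\bJ_X$. It is supported in the closed unit ball of $\fg$. For $\zeta\in\fg$ put $\cH_\zeta=E(\{\zeta\})\bP\cH$.

\emph{Step 2: $\bT$ reverses momenta.} If $m$ is supported in the open ball of radius $2$, then $\Phi^m_{\Lambda_n}f_n=0$ for large $n$. The conjugates of $T_n$ in \eqref{eq:Phi} are bounded and equicontinuous in $X$, so
\[
\int_\fg k(X)\,e^{i\bJ_X}\bT e^{-i\bJ_X}\,dX=0.
\]
Let $A,A'\subset\fg$ be compact, with $A-A'$ contained in the open ball of radius $2$. Choose $m$ as above and $\chi,\chi'\in C_c^\infty(\fg)$, equal to $1$ on $A$ and $A'$ respectively, such that $\chi(\xi)m(\xi-\xi')\chi'(\xi')=\chi(\xi)\chi'(\xi')$. Multiplying the last display by $\chi(\bJ)$ on the left and $\chi'(\bJ)$ on the right, Fourier inversion gives $\chi(\bJ)\bT\chi'(\bJ)=0$. Hence
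\begin{equation}\label{eq:support}
E(A)\,\bT\,E(A')=0.
\end{equation}
By strict convexity, this applies whenever $A$ and $-A'$ are disjoint compact subsets of the unit ball. By regularity of $E$ we get $E(A)\bT=E(A)\bT E(-A)=\bT E(-A)$ for compact $A$. Thus $\bJ_X\bT=-\bT\bJ_X$.

In particular $\bT^2$ commutes with the $\bJ_X$, and their joint spectrum on $\bP\cH$ contains a point $(1,\zeta)$. The space $\bP\cH$ is the ultraproduct of the $P_{\Lambda_n}H$, so a diagonal argument turns approximate joint eigenvectors into a joint eigenvector. It follows that
\begin{equation}\label{eq:nonzero}
\bT:\cH_\zeta\to\cH_{-\zeta}\ \text{ is non-zero}.
\end{equation}
By \eqref{eq:support} we have $|\zeta|=1$. We choose the torus and the positive roots so that $\zeta$ is dominant.

\emph{Step 3: two relations.} Write $\Gamma=\gamma_\zeta$. By \eqref{eq:limit}, $\bD=\pm\Gamma$ on $\cH_{\pm\zeta}$. So $\Gamma$ preserves these two spaces, and $|\tilde\zeta|^2=\Gamma^2$ acts on them as the identity. In particular $Z_\zeta\ne\emptyset$. Since $\bT$ commutes with $\bD$,
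\begin{equation}\label{eq:anti}
\langle\Gamma\psi,\bT\psi'\rangle=-\langle\psi,\bT\Gamma\psi'\rangle,\qquad(\psi\in\cH_{-\zeta},\ \psi'\in\cH_\zeta).
\end{equation}

Take $\omega$ and $s_1,\dots,s_N$ from Lemma \ref{lem:hw}. Fix indices $j,l$ and vectors $\psi\in\cH_{-\zeta}$, $\psi'\in\cH_\zeta$. By Lemma \ref{lem:lower} and its opposite version, $s_j\psi$ and $\bar s_l\psi'$ have representatives $(\eta_n)$ and $(\eta'_n)$ such that $u^*\eta_n$ and $u\eta_n'$ lie in $P_{\Lambda_n}H$ for all $u\in\mathcal E_\omega$. Hence
\begin{equation}\label{eq:preserve}
u^*s_j\psi\in\cH_{-\zeta},\qquad u\bar s_l\psi'\in\cH_\zeta,\qquad(u\in\mathcal E_\omega).
\end{equation}
For $G$-finite sections $a,a'$ of $\End\Sigma$ define the bilinear expression
\[
I(a,a')=\langle a^*s_j\psi,\ \bT\,a'\bar s_l\psi'\rangle.
\]
Let $u,u'\in\mathcal E_\omega$. By \eqref{eq:anti} and \eqref{eq:preserve},
\begin{equation}\label{eq:rel1}
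I(u\Gamma,u')=-I(u,\Gamma u').
\end{equation}
Next, $u^*\eta_n$ and $u'\eta'_n$ lie exactly in the range of $P_{\Lambda_n}$, so
\[
\langle u^*\eta_n,T_nu'\eta_n'\rangle=\langle\eta_n,f_n\,uu'\,\eta'_n\rangle.
\]
No bound on $f_n$ is needed here. If $uu'=u'u$, the right side is symmetric in $u$ and $u'$. The same argument applies with $\Gamma\psi$ in place of $\psi$, or $\Gamma\psi'$ in place of $\psi'$. Thus, for commuting $u,u'\in\mathcal E_\omega$,
\begin{equation}\label{eq:rel2}
I(u,u')=I(u',u),\quad I(\Gamma u,u')=I(\Gamma u',u),\quad I(u,u'\Gamma)=I(u',u\Gamma).
\end{equation}

\emph{Step 4: the contradiction.} Let $u=\gamma(ds_l)$. The Clifford relation gives $\Gamma u+u\Gamma=2\tilde\zeta s_l=2i\langle\omega,\zeta\rangle s_l$. Since $s_j$ is scalar, \eqref{eq:rel1} and \eqref{eq:rel2} give
\begin{align*}
I(s_j,\Gamma u)&=-I(\Gamma s_j,u)=-I(\Gamma u,s_j),\\
I(s_j,u\Gamma)&=I(u,\Gamma s_j)=-I(u\Gamma,s_j).
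\end{align*}
Adding, and dividing by $2i\langle\omega,\zeta\rangle\neq0$, we get $I(s_j,s_l)=-I(s_l,s_j)$. By \eqref{eq:rel2} this forces $I(s_j,s_l)=0$, that is, $\langle|s_j|^2\psi,\bT|s_l|^2\psi'\rangle=0$. Summing over $j$ and $l$, with $w=\sum_j|s_j|^2$, we obtain
\[
\langle w\psi,\bT w\psi'\rangle=0,\qquad(\psi\in\cH_{-\zeta},\ \psi'\in\cH_\zeta).
\]
By \eqref{eq:preserve}, $w$ preserves $\cH_{\pm\zeta}$. On these spaces it acts as the function $w+1-|\tilde\zeta|^2$, which is strictly positive on $M$ by Lemma \ref{lem:hw}(2). So $w$ is invertible on $\cH_{\pm\zeta}$, and the last display contradicts \eqref{eq:nonzero}.
\end{proof}

The two frequency ranges now combine into a lifting property.

\begin{proposition}\label{prop:lift}
For $\Lambda$ large and every $T\in\A_\Lambda$ there is $f_1\in\A$ with
\[
L(f_1)\le CL_\Lambda(T),\qquad\|T-\tau_\Lambda(f_1)\|\le\frac C\Lambda L_\Lambda(T).
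\]
In particular, $L_\Lambda$ is a Lip-norm and $\tau_\Lambda$ is a morphism of quantum metric spaces.
\end{proposition}

\begin{proof}
Take $\theta$ from Proposition \ref{prop:edge} and fix $\theta'\in(\theta,2)$. Let $m$ be equal to $1$ on the ball of radius $\theta$ and supported in the ball of radius $\theta'$. Write $T=\tau_\Lambda(f)$ and put $f_1=\Phi_\Lambda^mf$. By \eqref{eq:Phi}, both $\tau_\Lambda(f_1)$ and $\tau_\Lambda(f-f_1)$ have seminorm at most $(1+\|k\|_1)L_\Lambda(T)$. Apply Proposition \ref{prop:low} to $f_1$ and Proposition \ref{prop:edge} to $f-f_1$.

If $L_\Lambda(T)=0$, then $f_1$ is constant and $T=\tau_\Lambda(f_1)$ is scalar. The last assertion follows from \eqref{eq:LP}.
\end{proof}

\section{Gromov--Hausdorff convergence of state spaces}

To apply Theorem \ref{thm:criterion} we need a morphism from $\A_\Lambda$ to $\A$. We build it from a section concentrated at scale $1/\Lambda$, obtained from a Jackson-type kernel.

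\begin{lemma}\label{lem:jackson}
For $\Lambda$ large there is a unit vector $\psi_\Lambda\in P_{\Lambda-b_0}H$ with
\[
\int_M\dist(o,x)\,|\psi_\Lambda(x)|^2\,dx\le\frac C\Lambda.
\]
\end{lemma}

\begin{proof}
The $G$-finite sections of an equivariant bundle are dense in the $C^1$ topology. So there is a $G$-finite section $\psi_0$ of $\Sigma$ with $\psi_0(o)\neq0$. There is also a smooth embedding $\iota$ of $M$ into a Euclidean space, with $G$-finite components and image of diameter at most $1$. Define $t(x)\in[0,\pi/2]$ by $\cos t(x)=1-|\iota(x)-\iota(o)|^2$. Then $t(x)$ is comparable to $\dist(o,x)$. Put
\[
\psi=\Bigl(\frac{\sin(nt/2)}{\sin(t/2)}\Bigr)^{2d}\psi_0.
\]
The scalar factor is a polynomial of degree $d(n-1)$ in the $G$-finite function $\cos t$, so $\psi\in P_{Cn}H$. We have $|\psi|^2\le C\min(n,1/t)^{4d}$ everywhere, and $|\psi|^2\ge n^{4d}/C$ where $t\le1/n$, for large $n$. Hence $\|\psi\|^2\ge n^{3d}/C$ and $\int_Mt|\psi|^2\le Cn^{3d-1}$. Take $n=\lfloor c\Lambda\rfloor$ with $c$ small, and normalize.
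\end{proof}

\begin{proposition}\label{prop:upper}
For $\Lambda$ large, the formula
\[
\upsilon_\Lambda(T)(gK)=\int_K\langle U_{gh}\psi_\Lambda,\,T\,U_{gh}\psi_\Lambda\rangle\,dh
\]
defines a morphism $(\A_\Lambda,L_\Lambda)\to(\A,L)$. For all $f\in\A$ and $T\in\A_\Lambda$,
\[
\|\upsilon_\Lambda\tau_\Lambda(f)-f\|\le\frac C\Lambda L(f),\qquad\|\tau_\Lambda\upsilon_\Lambda(T)-T\|\le\frac C\Lambda L_\Lambda(T).
\]
\end{proposition}

\begin{proof}
The map is unital, positive and $G$-equivariant. If $T=\tau_\Lambda(f)$, then $\tilde X\upsilon_\Lambda(T)=\upsilon_\Lambda(\tau_\Lambda(\tilde Xf))$. Since $U_{gh}\psi_\Lambda\in P_{\Lambda-b_0}H$, Lemma \ref{lem:interior} bounds this function by $|X|L_\Lambda(T)$. Hence $L(\upsilon_\Lambda(T))\le L_\Lambda(T)$.

Next,
\[
\upsilon_\Lambda\tau_\Lambda(f)(gK)=\int_K\int_Mf(ghx)\,|\psi_\Lambda(x)|^2\,dx\,dh,
\]
and $\dist(ghx,gK)=\dist(x,o)$. So Lemma \ref{lem:jackson} gives the first estimate. For the second, take $f_1$ from Proposition \ref{prop:lift}. Since $\tau_\Lambda$ and $\upsilon_\Lambda$ are contractions,
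\[
\|\tau_\Lambda\upsilon_\Lambda(T)-T\|\le2\|T-\tau_\Lambda(f_1)\|+\|\upsilon_\Lambda\tau_\Lambda(f_1)-f_1\|\le\frac C\Lambda L_\Lambda(T).\qedhere
\]
\end{proof}

The matching lower bound is a metric entropy argument in the style of \cite{KT61}. It holds for every closed manifold and every finite-dimensional approximation.

\begin{proposition}\label{prop:entropy}
There is $c>0$, depending only on the Riemannian manifold $M$, such that every quantum metric space $(B,L_B)$ of finite dimension $N$ satisfies
\[
d_{GH}(S(B,L_B),S(\A,L))\ge cN^{-1/d}.
\]
\end{proposition}

\begin{proof}
For small $r>0$, choose $n\ge c_1r^{-d}$ points $x_i\in M$ at mutual distances at least $4r$, and points $y_i$ with $\dist(x_i,y_i)=r$. For $I\subseteq\{1,\dots,n\}$ let
\[
\mu_I=\frac1n\Bigl(\sum_{i\in I}\delta_{y_i}+\sum_{i\notin I}\delta_{x_i}\Bigr).
\]
Then $d_L(\mu_I,\mu_{I'})=r|I\triangle I'|/n$. The upper bound is clear, and the lower bound follows by testing against the $1$-Lipschitz functions $\sum_i\pm(r-\dist(\cdot,x_i))_+$. By Hoeffding's inequality, at most $2^ne^{-n/8}$ sets $I'$ satisfy $|I\triangle I'|<n/4$ for a given $I$. So a greedy choice yields at least $e^{n/8}$ measures with mutual distances in $[r/4,r]$.

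Suppose the Gromov--Hausdorff distance is less than $r/16$. Then $S(B,L_B)$ contains at least $e^{n/8}$ points with mutual distances in $[r/8,9r/8]$. But it embeds isometrically in the dual of $(B/\R1,L_B)$, a normed space of dimension less than $N$. Comparing volumes gives $e^{n/8}\le19^N$. This is false for $r=c_2N^{-1/d}$ with $c_2$ small.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $M=G/K$ be a normal homogeneous space of a compact connected Lie group, with $\dim M\ge1$, and let $D$ be a $G$-invariant Dirac-type operator on $M$. There are $c,C,\Lambda_0>0$ such that, for all $\Lambda\ge\Lambda_0$, the seminorm $L_\Lambda$ is a Lip-norm and
\[
\frac c\Lambda\le d_{GH}\bigl(S(\A_\Lambda,L_\Lambda),S(\A,L)\bigr)\le\frac C\Lambda.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:criterion} and Propositions \ref{prop:lift} and \ref{prop:upper}. The lower bound follows from Proposition \ref{prop:entropy} and \eqref{eq:dim}.
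\end{proof}

\begin{corollary}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds for the spectral truncations $(\A_{Q_\Lambda},L_{Q_\Lambda})$ in the following cases, for any spin structure:
\begin{enumerate}
\item $M$ is a compact connected Riemannian symmetric space and $D$ is its Levi-Civita Dirac operator;
\item $M$ is a compact connected normal homogeneous space and $D$ is Kostant's cubic Dirac operator.
\end{enumerate}
In particular, it holds for both operators on every compact connected Lie group with a bi-invariant Riemannian metric.
\end{corollary}

\begin{proof}
A compact symmetric space is normal homogeneous under its transvection group. In both cases the action of $G$ lifts to the spin structure, after passing to a double cover if necessary. We then have $D^2=\Omega+\kappa$ for a constant $\kappa$. In case (1) this is Parthasarathy's formula \cite{Par72}, \cite[Section 3.5]{Fri00}, and in case (2) it is Kostant's \cite{Kos99,Agr03}. Hence $Q_\Lambda=P_{\sqrt{\Lambda^2-\kappa}}$ for large $\Lambda$.
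\end{proof}

\begin{remark}
The same bounds hold for Rieffel's quantum Gromov--Hausdorff distance \cite{Rie04a}. That distance dominates $d_{GH}$, and in the situation of Theorem \ref{thm:criterion} the bridge $(a,b)\mapsto\|\tau(a)-b\|/\epsilon$ bounds it by $2\epsilon$.

The rate $1/\Lambda$ is also exact for the Lip-norms of \cite{GS25}, on a compact connected Lie group with a bi-invariant Riemannian metric and with the projections $P_\Lambda$ on $L^2(G)$. Indeed, the upper bound in \cite[Section 4]{GS25} is $\int_G\dist(e,x)\,d\mu(x)$ for any measure $\mu$ induced by a state of the truncation. The construction in Lemma \ref{lem:jackson} makes this $O(1/\Lambda)$, and Proposition \ref{prop:entropy} gives the lower bound.
\end{remark}

\section{Failure of convergence}

In this section $D=-i\sum_a\gamma(e_a)\nabla_{e_a}$ is the Levi-Civita Dirac operator on the spinor bundle, and $D_\Lambda=Q_\Lambda DQ_\Lambda$.

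\subsection{Generic metrics}
As in \cite{FHL26}, we restrict to metrics at which the linear relations between products of eigenvectors persist under conformal perturbations. We then examine the first variation of such a relation at high frequency.

\begin{theorem}\label{thm:generic}
Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $d\ge2$. For $u$ in a residual subset of $C^\infty(M,\R)$, the Dirac operator of $e^{2u}g$ satisfies
\[
D_\Lambda^2\in Q_\Lambda\A Q_\Lambda\qquad\text{for all }\Lambda>0.
\]
Consequently, once $[-\Lambda,\Lambda]$ contains two eigenvalues of different modulus, the truncated state space has infinite diameter. In particular the spectral truncations do not converge.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because $D_\Lambda^2$ is then a non-scalar element of the kernel of $L_{Q_\Lambda}$.

\emph{Step 1: the residual set.} By conformal covariance \cite{Hit74}, the Dirac operator of $e^{2u}g$ is unitarily equivalent to $D_u=e^{-u/2}De^{-u/2}$, by a unitary that commutes with multiplication by functions. Fix a rational $\Lambda>0$. The set of $u$ such that $\pm\Lambda$ are not eigenvalues of $D_u$ is open. It is dense because $D_{u+c}=e^{-c}D_u$ for constants $c$. On this set the spectral projection $Q_u=1_{[-\Lambda,\Lambda]}(D_u)$ is norm-continuous. So $\dim Q_u\A Q_u$ is lower semicontinuous and locally bounded, and hence locally constant on an open dense set $O_\Lambda$.

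Every spectral projection $Q_\Lambda$ is also obtained from a rational value of $\Lambda$. It therefore suffices to prove the claim at level $\Lambda$ for $u\in O_\Lambda$, and to intersect the sets $O_\Lambda$. Renaming the metric, we assume $u=0$ and write $Q=Q_\Lambda$.

\emph{Step 2: varying a relation.} Let $(\psi_j)$ be an orthonormal basis of $QH$ with $D\psi_j=\lambda_j\psi_j$, and let $(\cdot,\cdot)$ be the pointwise inner product. For a complex matrix $A$ put
\[
\Theta(A)=\sum_{j,k}A_{jk}(\psi_j,\psi_k)\in C^\infty(M,\C),
\]
and let $W$ be the range of $\Theta$. Under the pairing $\sum_{j,k}A_{jk}\langle\psi_j,T\psi_k\rangle$, the kernel of $\Theta$ is the annihilator of $Q\A Q$. Since $D_\Lambda^2$ is self-adjoint, it is enough to show that
\begin{equation}\label{eq:goal}
\Theta(A)=0\quad\Longrightarrow\quad\sum_jA_{jj}\lambda_j^2=0.
\end{equation}

Fix $A\in\ker\Theta$ and $\chi\in\A$. Define $\Theta_\epsilon$ in the same way as $\Theta$, using the basis $Q_{\epsilon\chi}\psi_j$. This is a differentiable family of maps into $L^1(M)$, of constant rank for small $\epsilon$. It follows that $\dot\Theta_0(A)\in W$. Otherwise $\epsilon^{-1}\Theta_\epsilon(A)$, together with the perturbation of a basis of $W$, would raise the rank.

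Let $R_k$ be the inverse of $D-\lambda_k$ on $(1-Q)H$, extended by zero on $QH$. From $\dot D=-\frac12(\chi D+D\chi)$ we get
\[
\dot Q\psi_k=-R_k\dot D\psi_k=\lambda_kR_k\chi\psi_k+\tfrac12(1-Q)\chi\psi_k.
\]
The last term contributes $\chi\Theta(A)=0$ to $\dot\Theta_0(A)$, modulo $W$. Therefore
\begin{equation}\label{eq:variation}
\sum_{j,k}A_{jk}\bigl[\lambda_k(\psi_j,R_k\chi\psi_k)+\lambda_j(R_j\bar\chi\psi_j,\psi_k)\bigr]\in W.
\end{equation}
By linearity this also holds for complex $\chi$.

\emph{Step 3: oscillating perturbations.} Fix $x\in M$ and a unit vector $v\in T_xM$. Choose a real function $\phi$ near $x$ whose gradient $\nu$ has unit length and equals $v$ at $x$; the distance from a suitable nearby point will do. Put $N=\gamma(\nu)$. Let $a$ be a real cut-off function supported in the domain of $\phi$ and equal to $1$ near $x$, and take $\chi=ae^{it\phi}$ with $t$ real. Define
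\[
b_{k,1}=aN\psi_k,\qquad b_{k,l+1}=-N(D-\lambda_k)b_{k,l}.
\]
Since $e^{-it\phi}De^{it\phi}=D+tN$, applying $D-\lambda_k$ to $e^{it\phi}\sum_{l=1}^3t^{-l}b_{k,l}$ gives $\chi\psi_k+O(|t|^{-3})$. Also $Q(e^{it\phi}b_{k,l})=O(|t|^{-\infty})$, by integration by parts. Hence, in $L^2$ and as $t\to\pm\infty$,
\[
R_k\chi\psi_k=e^{it\phi}(t^{-1}b_{k,1}+t^{-2}b_{k,2})+O(|t|^{-3}).
\]
The identity $DN+ND=-i(2\nabla_\nu+\dv\nu)$ shows that, near $x$,
\[
b_{k,2}=2\lambda_k\psi_k+iN(2\nabla_\nu+\dv\nu)\psi_k.
\]
So the function in \eqref{eq:variation} equals $e^{it\phi}(t^{-1}c_1+t^{-2}c_2)+O(|t|^{-3})$, where near $x$
\begin{align*}
c_1&=\sum_{j,k}A_{jk}(\lambda_k-\lambda_j)(\psi_j,N\psi_k),\\
c_2&=i(\dv\nu)c_1+2\sum_{j,k}A_{jk}\Bigl[(\lambda_j^2+\lambda_k^2)(\psi_j,\psi_k)\\
&\hspace{3.6cm}+\lambda_k(\psi_j,iN\nabla_\nu\psi_k)+\lambda_j(iN\nabla_\nu\psi_j,\psi_k)\Bigr].
\end{align*}

In the finite-dimensional space $W$, weak convergence implies norm convergence. Multiplying \eqref{eq:variation} by $t$ and letting $t\to\infty$ gives $c_1=0$. Multiplying by $t^2$ then gives $c_2=0$. Now sum the equations $c_2(x)=0$ as $v$ runs over an orthonormal basis $(e_a)$ of $T_xM$. Since $\sum_ai\gamma(e_a)\nabla_{e_a}=-D$, we obtain
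\[
2(d-1)\sum_{j,k}A_{jk}(\lambda_j^2+\lambda_k^2)(\psi_j,\psi_k)(x)=0.
\]
As $d\ge2$ and $x$ is arbitrary, integration over $M$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Berger spheres}
Let $S^3_\ell$ be the unit sphere $SU(2)$ with its Hopf fibres scaled by a factor $\ell$. For $0<\ell<1$ it is normal homogeneous under $SU(2)\times U(1)$. So Corollary \ref{cor:main} applies to its Kostant operator, and Theorem \ref{thm:main} applies to the Peter--Weyl truncations of its Levi-Civita Dirac operator. The spectral truncations of the latter behave differently.

\begin{proposition}\label{prop:berger}
Let $0<\ell<1$. For the Levi-Civita Dirac operator of $S^3_\ell$, the truncated state space has infinite diameter at
\[
\Lambda_n=\sqrt{(n+1)^2+\ell^{-2}-1}-\ell/2
\]
for every sufficiently large even integer $n$.
\end{proposition}

\begin{proof}
Let $V_n$ be the irreducible representation of dimension $n+1$, with orthonormal weight basis $v_0,\dots,v_n$. Write $H=\bigoplus_nH_n$ with $H_n=V_n^*\otimes V_n\otimes\C^2$. By Hitchin's computation \cite[Section 3.1]{Hit74}, and up to an overall sign, $D$ acts on the last two factors as follows. It has the eigenvalue $\ell/2+(n+1)/\ell$ on $v_0\otimes e_+$ and $v_n\otimes e_-$. For $1\le q\le n$ and $p=n+1-q$, it acts on the span of $v_q\otimes e_+$ and $v_{q-1}\otimes e_-$, with suitable phases, by
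\[
\frac\ell2+\begin{pmatrix}(p-q)/\ell&2\sqrt{pq}\\2\sqrt{pq}&(q-p)/\ell\end{pmatrix}.
\]
The eigenvalues of this block are $\ell/2\pm\sqrt{(n+1)^2+(p-q)^2(\ell^{-2}-1)}$.

For large even $n$ we have $\Lambda_n<n+1+\ell/2$. Hence $Q=Q_{\Lambda_n}$ vanishes on $H_{n'}$ for $n'>n$. Since $p-q$ is odd, $D=-\Lambda_n$ on $QH_n$. Let $f\in\A$ lie in the $V_{2n}$-isotypic component. It can connect $H_{n'}$ to $H_{n''}$ only if $n'+n''\ge2n$. So $QfQ$ is supported on $QH_n$ and commutes with $D$. It vanishes on $H_0\subseteq QH$, so it is non-scalar unless it is zero.

It remains to choose $f$ with $QfQ\ne0$. Take $p=q+1$, and let $(a,b)$ be a real unit eigenvector of the block for the eigenvalue $-\Lambda_n$. Then $b^2-a^2=(1+4pq\ell^2)^{-1/2}$. The spinor $\psi(g)=(a\langle v_0,gv_q\rangle,\,b\langle v_0,gv_{q-1}\rangle)$ lies in $QH_n$. If $E_k$ is the projection onto $v_k$, then
\[
|\psi(g)|^2=\tr\bigl(E_0\,g\,(a^2E_q+b^2E_{q-1})\,g^{-1}\bigr).
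\]
The zero weight space of the summand $V_{2n}\subset\End V_n$ is spanned by $\sum_k(-1)^k\binom nkE_k$. Indeed, those of the other summands span the diagonal matrices whose entries are polynomials of degree less than $n$ in $k$. So the $V_{2n}$-component of $|\psi|^2$ vanishes only if $a^2\binom nq=b^2\binom n{q-1}$, that is, if $a^2p=b^2q$. This would give $b^2-a^2=(1+4pq)^{-1/2}$, which is impossible for $\ell\neq1$. Taking $f$ to be this component gives $\langle\psi,f\psi\rangle=\int f^2>0$.
\end{proof}

\end{document}
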